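\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hv}{H_{\textup{van}}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A sharp Jacobi inversion theorem for vanishing cycles}
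\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of odd dimension. Zhao's topological Abel-Jacobi map sends vanishing classes on the smooth hyperplane sections of $X$ to the primitive intermediate Jacobian $J$. We determine when it is surjective, for every embedding with infinite monodromy. This happens exactly when the Hodge structure of the sections depends on at least $\dim J$ parameters. In that case a single vanishing sphere, moving over an arbitrarily small open set of hyperplanes, already covers $J$. In the other case the image is dense and has measure zero.
\end{abstract}

\maketitle

\section{Introduction}

For a compact Riemann surface $C$ of genus $g$ with a base point $p_0$, consider the sum of abelian integrals
\begin{equation}\label{eq:classical}
C^m\to J(C),\qquad (p_1,\ldots,p_m)\mapsto \sum_i\int_{p_0}^{p_i}.
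\end{equation}
Its complex rank at a general point is $\min(m,g)$, and it is surjective if and only if $m\ge g$. This is the Jacobi inversion theorem. The number of parameters is the only obstruction to inverting the integrals.

In higher dimensions, algebraic cycles no longer have this property. The image of Griffiths' Abel-Jacobi map is a countable union of translates of an abelian subvariety of the intermediate Jacobian. It has measure zero as soon as the Hodge structure has level greater than one \cite{Voisin}. In this paper we show that the statement about \eqref{eq:classical}, including its numerical condition, holds for topological cycles on hyperplane sections.

\subsection{Topological Abel-Jacobi Map}

Let $X\subseteq\PP^N$ be a smooth connected projective variety of dimension $2n-1$, not contained in a hyperplane. Let $U\subseteq\check{\PP}^N$ parameterize the smooth hyperplane sections $Y_t$. The vanishing cohomology $\Hv^{2n-2}(Y_t,\Z)$ is the kernel of the Gysin map to $H^{2n}(X,\Z)$. These groups are the fibers of a covering space $T\to U$. We write $J$ for the primitive intermediate Jacobian of $X$. Its complex dimension is
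\[
g=\tfrac12\big(b_{2n-1}(X)-b_{2n-3}(X)\big).
\]

A vanishing class $\alpha$ is Poincar\'e dual to a cycle $\gamma$ on $Y_t$ which bounds a chain $\Gamma$ in $X$. A primitive harmonic $(2n-1)$-form $\omega$ on $X$ restricts to a form $dd^c\sigma$ on $Y_t$. Zhao \cite{Zhao} attached to $\alpha$ the functional
\[
\omega\mapsto\int_\Gamma\omega-\int_\gamma d^c\sigma,
\]
and so obtained a real analytic map
\begin{equation}\label{eq:TAJ}
A:T\to J.
\end{equation}
It extends Griffiths' map from algebraic classes to all vanishing classes. Schnell proposed a second construction, by the real splitting of the mixed Hodge structure on $H^{2n-1}(X\setminus Y_t)$, and Zhang \cite{Zhang} proved that the two give the same map. We will work with the second one.

\subsection{Vanishing Spheres}

The space $T$ has infinitely many components, one for each monodromy orbit. The distinguished component $T_v$ consists of the classes of \textit{vanishing spheres}, the spheres which collapse when the hyperplane section acquires a node.

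Zhao's thesis \cite{Zhao} contains an inversion theorem for \eqref{eq:TAJ} in which one is free to choose the vanishing classes. At the level of loops, Schnell \cite{Schnell} showed that the tubes swept out by vanishing classes span the rational primitive homology of $X$, provided that the vanishing cohomology is nonzero. Clemens asked whether the tubes over a single vanishing sphere are enough, and Zhang \cite{ZhangTube} proved this for hypersurfaces in $\PP^4$. The corresponding problem for points of $J$ is the following.

\begin{question}\label{question}
For which embeddings of $X$ is the map \eqref{eq:TAJ} surjective? When it is, is its restriction to $T_v$ surjective?
\end{question}

We are not aware of an earlier surjectivity theorem for a prescribed component, or of a necessary and sufficient condition on the embedding.

\subsection{Main Theorem}

Throughout the paper we make the assumption
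\begin{equation}\label{hyp}
\Hv^{2n-2}(Y_t,\C)\neq \Hv^{n-1,n-1}(Y_t).\tag{$*$}
\end{equation}
It is equivalent to the monodromy group being infinite (Proposition \ref{prop:monodromy}). When it fails, every vanishing class is a Hodge class. We do not treat that case; see Remark \ref{rem:finite}.

Let $m$ be the complex rank of the period map of $\Hv^{2n-2}(Y_t)$ at a general point of $U$. Over a ball $\Omega\subseteq U$ the covering $T$ is trivial. So a vanishing class $\alpha$ on one section over $\Omega$ determines a map $A_\alpha:\Omega\to J$.

\begin{theorem}\label{thm:main}
Assume \eqref{hyp}, and let $\Omega\subseteq U$ be any ball.
\begin{enumerate}
\item For every non-torsion class $\alpha$, the real rank of $A_\alpha$ at a general point is $2\min(m,g)$.
\item If $m\ge g$, then $A_\alpha(\Omega)=J$ for all but finitely many classes $\alpha$. Every component of $T$ consisting of non-torsion classes maps onto $J$. In particular $A(T_v)=J$.
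\item If $m<g$, then $A(T)$ has measure zero in $J$.
\item Let $\mu$ be an absolutely continuous probability measure on $\Omega$. For any $m$ and $g$, the measures $(A_\alpha)_*\mu$ converge weakly to the Haar measure of $J$ as $\alpha$ leaves every finite set. In particular $A(T_v)$ is dense.
\end{enumerate}
\end{theorem}

If $X$ carries a holomorphic form of top degree, the criterion can be read off from the Betti numbers.

\begin{corollary}\label{cor:pg}
Suppose $n\ge2$ and $H^0(X,K_X)\ne0$. Then \eqref{hyp} holds and $m=N$. Hence
\[
A(T_v)=J\iff A(T)=J\iff 2N\ge b_{2n-1}(X)-b_{2n-3}(X).
\]
\end{corollary}

For example, a smooth quintic threefold has $g=102$. Its sections of degree $d=1,\ldots,5$ have $N=4,14,34,69,124$. So Jacobi inversion holds exactly for $d\ge5$. An abelian threefold has $g=7$, and every embedding of it has $N\ge7$ by \cite{VdV}. So Jacobi inversion holds for all of its embeddings.

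\begin{corollary}\label{cor:high}
Let $X$ be any smooth projective variety of odd dimension at least three. Then $A(T_v)=J$ for hypersurface sections of sufficiently high degree.
\end{corollary}

The main step is part (1), which we prove for all nonzero \textit{real} classes. The real splitting is a rational function of the Hodge filtration $F$ and its conjugate $\bar F$. Letting the two filtrations vary independently, we extend $A_\alpha$ to a holomorphic map on an open subset of $U\times\bar U$. The Ax-Schanuel theorem then bounds the dimension of its fibers. Parts (2) and (4) follow by rescaling, because $A_\alpha$ is linear in $\alpha$.

The Ax-Schanuel theorem was used to compute the rank of Betti maps by Andr\'e, Corvaja and Zannier \cite{ACZ} and Gao \cite{Gao} for abelian schemes, and by Gao and S.-W. Zhang \cite{GZ} for normal functions. Those maps come from holomorphic sections of families of complex tori. Here $\alpha$ is not a Hodge class and $A_\alpha$ is not a normal function, which is why we need the conjugate family. The rescaling step is modeled on Green's argument for the density of Noether-Lefschetz loci \cite{CHM}.

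\medskip
\noindent\textbf{Structure of the paper.} In Section \ref{sec:prelim} we recall the real splitting and state the results on variations of mixed Hodge structure that we use. In Section \ref{sec:monodromy} we compute the monodromy group of $H^{2n-1}(X\setminus Y_t)$ and the number of its moduli. Section \ref{sec:rank} contains the rank formula. In Section \ref{sec:proof} we prove Theorem \ref{thm:main} and its corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Residue Sequence}

Put
\[
E_t=H^{2n-1}(X\setminus Y_t),\qquad V_t=\Hv^{2n-2}(Y_t)(-1).
\]
Let $P$ be the cokernel of the Gysin map $H^{2n-3}(Y_t)\to H^{2n-1}(X)$. It does not depend on $t$, and we denote its lattice modulo torsion by $P_\Z$. Over $\Q$ there is an exact sequence
\begin{equation}\label{eq:residue}
0\to P\to E_t\xrightarrow{\Res}V_t\to0,
\end{equation}
where $P$ is pure of weight $2n-1$ and $V_t$ is pure of weight $2n$. The $E_t$ form a graded-polarizable integral variation of mixed Hodge structure on $U$. It is admissible because it comes from geometry \cite{SZ}. Poincar\'e duality identifies $J$ with the real torus $P_\R/P_\Z$.

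Over a ball $\Omega$ with base point $t_0$, we identify $E_t$ and $V_t$ with fixed spaces $E$ and $V$ by parallel transport. Only the Hodge filtration $F_t$ then depends on $t$. We call $t\mapsto F_tE$ the \textit{mixed period map} and $t\mapsto F_tV$ the \textit{pure period map}.

\subsection{Real Splitting}

We need the splitting of \eqref{eq:residue} for two filtrations which need not be conjugate.

\begin{definition}\label{def:opposed}
Let $F,F'$ be decreasing filtrations of $E_\C$ which induce on $P_\C$ the Hodge filtration and its conjugate, respectively. For $p+q=2n$ put $V^{p,q}=F^pV\cap F'^qV$. We call $(F,F')$ an \textit{opposed pair} if $V_\C=F^pV\oplus F'^{\,2n-p+1}V$ for all $p$. In that case $V_\C=\bigoplus V^{p,q}$.
\end{definition}

For filtrations of given dimensions, this is a Zariski open condition. Since $P$ has weight $2n-1$, we have
\begin{equation}\label{eq:Pdecomp}
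P_\C=F^pP\oplus\bar F^qP\qquad\text{whenever }p+q=2n.
\end{equation}

\begin{lemma}\label{lem:section}
For an opposed pair and $p+q=2n$, the map $\Res:F^pE\cap F'^qE\to V^{p,q}$ is bijective. The inverses form a section $s(F,F'):V_\C\to E_\C$, which is a regular algebraic function of the pair.
\end{lemma}

\begin{proof}
The kernel is $F^pP\cap\bar F^qP=0$. Given $v\in V^{p,q}$, choose lifts $x\in F^pE$ and $y\in F'^qE$. By \eqref{eq:Pdecomp} we can write $x-y=x'-y'$ with $x'\in F^pP$ and $y'\in\bar F^qP$. Then $x-x'=y-y'$ is the required lift. The spaces $F^pE\cap F'^qE$ and $V^{p,q}$ have constant dimension, so they form algebraic vector bundles, and $\Res$ is an isomorphism between them.
\end{proof}

The section $s_t:=s(F_t,\bar F_t)$ commutes with conjugation. It is Deligne's real splitting of \eqref{eq:residue}.

\begin{theorem}[Zhang \cite{Zhang}]\label{thm:Zhang}
Let $\alpha\in\Hv^{2n-2}(Y_t,\Z)$, and let $\tilde\alpha\in H^{2n-1}(X\setminus Y_t,\Z)$ have residue $\alpha$. Then
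\[
A_\alpha(t)=s_t(\alpha)-\tilde\alpha\quad\text{in }P_\R/P_\Z.
\]
\end{theorem}

For any $\alpha\in V_\R$ define the real analytic map
\begin{equation}\label{eq:a}
a_\alpha:\Omega\to P_\R,\qquad a_\alpha(t)=s_t(\alpha)-s_{t_0}(\alpha).
\end{equation}
It is linear in $\alpha$. For integral $\alpha$, Theorem \ref{thm:Zhang} gives
\begin{equation}\label{eq:lift}
A_\alpha(t)=A_\alpha(t_0)+a_\alpha(t)\mod P_\Z.
\end{equation}

\subsection{Variations of Mixed Hodge Structure}

Let $\mathcal E$ be an admissible graded-polarizable integral variation of mixed Hodge structure on a smooth connected quasi-projective variety $Z$. Its \textit{connected monodromy group} $H$ is the identity component of the Zariski closure of the monodromy. Outside a countable union of proper closed analytic subsets of $Z$, the Mumford-Tate group of the fiber is locally constant and as large as possible. Such points are called \textit{Hodge generic}. We use the following four results.

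\begin{theorem}[Andr\'e {\cite[Theorem 1]{Andre}}]\label{thm:Andre}
At a Hodge generic point, $H$ is a normal subgroup of the Mumford-Tate group.
\end{theorem}

\begin{theorem}[Theorem of the fixed part \cite{DeligneHodge,SZ}]\label{thm:fixed}
If the monodromy is finite, then the Hodge filtration is flat.
\end{theorem}

For a pure variation the converse holds too, since the monodromy then preserves both a lattice and the Hodge metric.

\begin{theorem}[Hain and Zucker \cite{HZ}]\label{thm:HZ}
Suppose $\mathcal E$ is an extension of a constant Hodge structure $M''$ of weight $w$ by a constant Hodge structure $M'$ of weight $w-1$. Then its monodromy $H_1(Z,\Q)\to\Hom(M'',M')$ is a morphism of mixed Hodge structures.
\end{theorem}

The multivalued period map of $\mathcal E$ takes values in a single orbit $\check D_Z$ of $H(\C)$ on the variety of filtrations. We need the Ax-Schanuel theorem in the following form.

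\begin{theorem}[Chiu \cite{Chiu}, Gao and Klingler \cite{GK}]\label{thm:AS}
Let $\mathcal L\subseteq Z$ be an irreducible analytic germ which is Zariski dense in $Z$. Let $W\subseteq Z\times\check D_Z$ be the Zariski closure of the graph over $\mathcal L$ of a branch of the period map. Then
\[
\dim W\ge\dim\mathcal L+\dim\check D_Z.
\]
\end{theorem}

\section{Monodromy and Moduli}\label{sec:monodromy}

\subsection{The Monodromy Group}

Let $G\subseteq\mathrm{GL}(E_\C)$ be the connected monodromy group of the $E_t$, and let $\fg$ be its Lie algebra. Put $\fn=\Hom(V_\C,P_\C)$. We regard $u\in\fn$ as the endomorphism $u\circ\Res$ of $E_\C$. The last assertion below is closely related to Schnell's theorem on tubes \cite{Schnell}.

\begin{proposition}\label{prop:monodromy}
Condition \eqref{hyp} holds if and only if the monodromy on $V$ is infinite, if and only if $m>0$. In this case $\dim V\ge3$, and there is an exact sequence
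\[
0\to\fn\to\fg\to\so(V_\C)\to0.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:fixed} and its converse, the monodromy on $V$ is finite if and only if $m=0$. Suppose $m=0$ and $V\neq0$. Then the monodromy preserves the Hodge decomposition. It acts irreducibly on $V_\C$ by Picard-Lefschetz theory \cite[Chapter 3]{Voisin}. So only one Hodge type occurs, and \eqref{hyp} fails. Conversely, if only one Hodge type occurs, then $m=0$.

Now assume \eqref{hyp}, and let $\widetilde G\subseteq\mathrm{GL}(E_\C)$ be the Zariski closure of the monodromy. By Deligne \cite[Section 4.4]{DeligneWeil}, the monodromy on $V$ is either finite or Zariski dense in the orthogonal group. So $\widetilde G$ maps onto $\mathrm O(V_\C)$. The connected monodromy group of $V$ is semisimple \cite[4.2.9]{DeligneHodge} and nontrivial, so $\dim V\ge3$.

As $\widetilde G$ acts trivially on $P$, the kernel of $\widetilde G\to\mathrm O(V_\C)$ is a closed subgroup of the vector group $1+\fn$. It is stable under $\mathrm O(V_\C)$, so it equals $1+\Hom(V_\C,P')$ for a subspace $P'\subseteq P_\C$. Suppose $P'\ne P_\C$. The group $\widetilde G$ acts on $E_\C/P'$ through the reductive group $\mathrm O(V_\C)$. So the trivial representation $P_\C/P'$ is a direct summand, and there is a nonzero monodromy invariant functional on $E_\C$.

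By Lefschetz duality $E\cong H_{2n-1}(X,Y_t)$, and this space is spanned by the thimbles of a Lefschetz pencil \cite[Chapter 2]{Voisin}. In the local model $\sum z_i^2=\tau$, a thimble is the ball $\{\sqrt\tau\,x: x\in\R^{2n-1},\ |x|\le1\}$. A loop around $\tau=0$ acts on it by $x\mapsto-x$, which reverses the orientation. So an invariant functional vanishes on every thimble. This contradiction shows that $P'=P_\C$.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $\fh$ be an ideal of $\fg\oplus\fg$. If the image of $\fh$ in the first copy of $\so(V_\C)$ is nonzero, then $\fh\supseteq\fn\oplus0$. The same holds for the second copy.
\end{lemma}

\begin{proof}
Let $\mathfrak s\neq0$ be the image. It is an ideal, so the common kernel of its elements is a proper $\so(V_\C)$-submodule of $V_\C$. This kernel is zero because $\dim V\ge3$. Hence the maps $u\circ y$, with $u\in\fn$ and $y\in\mathfrak s$, span $\fn$. These maps lie in $[\fh,\fn\oplus0]\subseteq\fh$.
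\end{proof}

\subsection{Moduli of the Extension}

Under \eqref{hyp}, the extension \eqref{eq:residue} depends on no more parameters than its quotient does.

\begin{proposition}\label{prop:moduli}
The mixed period map has rank $m$ at a general point.
\end{proposition}

\begin{proof}
Take a point $t_1$ which is Hodge generic for $V\oplus P$ and at which both period maps have their generic rank. The fiber of the pure period map through $t_1$ is a smooth germ of codimension $m$. It suffices to show that the mixed period map is constant on it.

This germ is the locus where the identity is a Hodge class in $\Hom(V_{t_1},V_t)$. By Cattani, Deligne and Kaplan \cite{CDK}, it is a branch of an irreducible algebraic subvariety of $U$. On the smooth locus of this subvariety the Hodge filtration of $V$ is flat. So $V$ becomes constant on a finite \'etale cover $Z$ of that smooth locus.

By Theorem \ref{thm:HZ}, the image $M$ of $H_1(Z,\Q)\to\Hom(V_{t_1},P)$ is a Hodge substructure. The target is pure of weight $-1$, so $M$ is a quotient of $\mathrm{Gr}^W_{-1}H_1(Z)$. Therefore $M$ has only the types $(-1,0)$ and $(0,-1)$.

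By Theorem \ref{thm:Andre}, the Mumford-Tate group of $V_{t_1}\oplus P$ contains $\mathrm{SO}(V)\times\{1\}$. So $M=\Hom(V_{t_1},P')$ for a Hodge substructure $P'\subseteq P$. By \eqref{hyp}, $V_{t_1}$ has types $(p,q)$ and $(q,p)$ with $p-q\ge2$. If $P'$ were nonzero, $M$ would have two types whose first indices differ by $p-q$. This is impossible, so $M=0$. Thus $E$ has trivial monodromy on $Z$, and its Hodge filtration is flat there by Theorem \ref{thm:fixed}.
\end{proof}

\section{Rank of the Topological Abel-Jacobi Map}\label{sec:rank}

The goal of this section is the following formula. We allow real classes and linear projections of the target, since both are needed in Section \ref{sec:proof}.

\begin{theorem}\label{thm:rank}
Let $\alpha\in V_\R$ be nonzero, and let $\lambda:P_\R\to\R^k$ be a surjective linear map. Then $\lambda\circ a_\alpha$ has rank $\min(2m,k)$ at a general point of $\Omega$.
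\end{theorem}

\subsection{Moving One Filtration at a Time}

For $p+q=2n$, let $\pi_p$ and $\pi'_p$ be the projections of $P_\C$ onto the first and second summands in \eqref{eq:Pdecomp}.

\begin{lemma}\label{lem:move}
Let $(F,F')$ be an opposed pair, $u,u'\in\fn$, and $v\in V^{p,q}$. Then
\[
s\big((1+u)F,(1+u')F'\big)(v)=s(F,F')(v)+\pi'_p\,u(v)+\pi_p\,u'(v).
\]
\end{lemma}

\begin{proof}
The new pair induces the same filtrations on $P$ and $V$ as the old one. Put $x=s(F,F')(v)$. The right-hand side has residue $v$, and it can be written in the two forms
\[
(1+u)\big(x-\pi_pu(v)+\pi_pu'(v)\big)=(1+u')\big(x+\pi'_pu(v)-\pi'_pu'(v)\big).
\]
So it lies in $(1+u)F^pE\cap(1+u')F'^qE$, and Lemma \ref{lem:section} applies.
\end{proof}

Fix $\alpha$ and $\lambda$ as in Theorem \ref{thm:rank}. On opposed pairs, define the regular function
\[
\varphi(F,F')=\lambda\big(s(F,F')(\alpha)-s_{t_0}(\alpha)\big)\in\C^k.
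\]
As $\alpha$ is real and nonzero, there are $p\ge n\ge q$ with $p+q=2n$ such that, at the pair $(F_{t_0},\bar F_{t_0})$,
\begin{equation}\label{eq:components}
\alpha^{p,q}\ne0\quad\text{and}\quad\alpha^{q,p}\ne0.
\end{equation}
This remains true at all nearby pairs.

\begin{lemma}\label{lem:half}
At an opposed pair satisfying \eqref{eq:components}, the differential of $\varphi$ has rank at least $k/2$ along each of $\fn\oplus0$ and $0\oplus\fn$. It has rank $k$ along $\fn\oplus\fn$.
\end{lemma}

\begin{proof}
Take $u$ to vanish on all summands of $V_\C$ except $V^{p,q}$. The vector $u(\alpha^{p,q})$ can be chosen freely. By Lemma \ref{lem:move}, the image of the differential along $\fn\oplus0$ contains $\lambda(\bar F^qP)\supseteq\lambda(\bar F^nP)$. Using $V^{q,p}$ in the same way, we find that the image along $0\oplus\fn$ contains $\lambda(F^qP)\supseteq\lambda(F^nP)$. The subspaces $\lambda(F^nP)$ and $\lambda(\bar F^nP)$ are complex conjugate, and together they span $\C^k$ by \eqref{eq:Pdecomp}.
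\end{proof}

\subsection{Passing to the Conjugate Family}

Let $\bar U$ be the complex conjugate variety of $U$, and write $\bar t$ for the point corresponding to $t$. It parameterizes the smooth hyperplane sections of the conjugate variety of $X$. The associated variation $\bar E$ has the same local system as $E$, and its Hodge filtration at $\bar t$ is $\bar F_t$. On
\[
B=U\times\bar U
\]
consider the admissible variation $\mathcal E=\mathrm{pr}_1^*E\oplus\mathrm{pr}_2^*\bar E$. Its connected monodromy group is $G\times G$.

Choose a ball $\mathcal N\subseteq B$ around $(t_0,\bar t_0)$ on which the pair $(F_t,\bar F_{t'})$ is opposed and satisfies \eqref{eq:components}. Then
\[
\Phi(t,\bar t')=\varphi(F_t,\bar F_{t'})
\]
is holomorphic on $\mathcal N$, and $\Phi(t,\bar t)=\lambda(a_\alpha(t))$. The diagonal $\{(t,\bar t)\}$ is totally real of half the real dimension of $B$. Along it, $d\Phi$ is the complexification of $d(\lambda\circ a_\alpha)$, and a minor of $d\Phi$ which vanishes there vanishes identically. So the generic real rank $r$ of $\lambda\circ a_\alpha$ equals the generic complex rank of $\Phi$.

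\begin{proof}[Proof of Theorem \ref{thm:rank}]
The map $a_\alpha$ factors through the mixed period map. So Proposition \ref{prop:moduli} gives $r\le\min(2m,k)$.

For the opposite inequality, choose $b\in\mathcal N$ such that $b$ is Hodge generic for $\mathcal E$, the map $\Phi$ has rank $r$ at $b$, and the pure period maps of both factors have rank $m$ at $b$. Such a point exists by Baire's theorem. Near $b$, the fiber of $\Phi$ through $b$ is a connected complex manifold $\mathcal L$ of dimension $2N-r$.

Let $\widehat Z\subseteq B$ be the Zariski closure of $\mathcal L$. It is irreducible. Let $Z$ be its smooth locus, and choose $b'\in\mathcal L\cap Z$. The germ of $\mathcal L$ at $b'$ is Zariski dense in $Z$. Let $H\subseteq G\times G$ be the connected monodromy group of $\mathcal E|_Z$, with Lie algebra $\fh$.

Since $\widehat Z$ contains $b$, the generic Mumford-Tate group on $Z$ is the same as on $B$. By Theorem \ref{thm:Andre}, applied on $Z$ and on $B$, this group normalizes $H$ and contains $G\times G$. So $\fh$ is an ideal of $\fg\oplus\fg$. Let $j\in\{0,1,2\}$ be the number of copies of $\so(V_\C)$ in which $\fh$ has nonzero image. We claim that
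\begin{equation}\label{eq:two}
\codim_BZ\ge(2-j)m\qquad\text{and}\qquad\dim Z-\dim\mathcal L\ge jk/2.
\end{equation}

For each of the other $2-j$ factors, $V$ has finite monodromy on $Z$. By Theorem \ref{thm:fixed}, the pure period map of that factor is locally constant on $Z$. Hence it is constant on every branch of $\widehat Z$ at $b$. Together these period maps have constant rank $(2-j)m$ near $b$. This proves the first inequality.

For the second, let $x\in\check D_Z$ be the pair of filtrations at $b'$. By Lemma \ref{lem:ideal}, $\fh$ contains $j$ of the two copies of $\fn$. By Lemma \ref{lem:half}, the restriction of $\varphi$ to the orbit $\check D_Z=H(\C)\cdot x$ has rank at least $jk/2$ at $x$. So its level set through $x$ has codimension at least $jk/2$ at $x$. The function $\varphi$ is constant on the graph of the period map over $\mathcal L$. It is therefore constant, wherever it is defined, on the Zariski closure $W\subseteq Z\times\check D_Z$ of that graph. As $W$ is irreducible and contains $(b',x)$, Theorem \ref{thm:AS} gives
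\[
\dim\mathcal L+\dim\check D_Z\le\dim W\le\dim Z+\dim\check D_Z-jk/2.
\]
This is the second inequality.

Adding the two inequalities in \eqref{eq:two}, we obtain
\[
r=\codim_B\mathcal L\ge\Big(1-\frac j2\Big)2m+\frac j2\,k\ge\min(2m,k).\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We may assume $g>0$. Fix Euclidean norms on $V_\R$ and $P_\R$, and let $\Sigma\subseteq V_\R$ be the unit sphere. Only finitely many integral classes have norm below a given bound.

A non-torsion class has an infinite monodromy orbit, since otherwise it would be fixed by $\mathrm{SO}(V)$. So a component of $T$ consisting of non-torsion classes has infinitely many sheets over $\Omega$. This applies to $T_v$, because a vanishing sphere has self-intersection $\pm2$. The assertions about components in Theorem \ref{thm:main} therefore follow from the assertions about the maps $A_\alpha$.

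\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Apply Theorem \ref{thm:rank} with $\lambda$ an isomorphism, so that $k=2g$, and use \eqref{eq:lift}.

(2) Let $m\ge g$ and $e\in\Sigma$. By Theorem \ref{thm:rank}, $a_e$ is a submersion at some point of $\Omega$. By the inverse function theorem with parameters, there is $\varepsilon_e>0$ such that $a_v(\Omega)$ contains a ball of radius $\varepsilon_e$ for all $v$ near $e$. Since $\Sigma$ is compact, a single $\varepsilon>0$ works for all $v\in\Sigma$. By linearity, $a_\alpha(\Omega)$ contains a ball of radius $\varepsilon\|\alpha\|$ for every nonzero $\alpha\in V_\R$. This ball maps onto $J$ once $\varepsilon\|\alpha\|$ exceeds the covering radius of $P_\Z$. By \eqref{eq:lift}, we then have $A_\alpha(\Omega)=J$.

(3) If $m<g$, then $A$ has rank at most $2m<2g$ at every point of $T$. This includes the torsion classes, on which $A$ is locally constant. As $T$ has countably many components, Sard's theorem applies.

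(4) By Weyl's criterion and \eqref{eq:lift}, we have to show that
\[
\int_\Omega\exp\big(2\pi i\,\lambda(a_\alpha(t))\big)\,d\mu(t)\to0\qquad\text{as }\|\alpha\|\to\infty
\]
for each nonzero $\lambda\in\Hom(P_\Z,\Z)$. By compactness of $\Sigma$, it is enough to treat a sequence $\alpha_l=R_le_l$ with $R_l\to\infty$ and $e_l\to e$ in $\Sigma$.

Since $m\ge1$, Theorem \ref{thm:rank} with $k=1$ shows that $\lambda\circ a_e$ is not constant. Its critical set is then a closed set of measure zero. So we may approximate the density of $\mu$ in $L^1$ by a smooth function $\chi$ whose support is compact and avoids that set. On the support of $\chi$, the functions $\lambda\circ a_{e_l}$ converge to $\lambda\circ a_e$ in $C^2$, and their gradients are bounded away from zero for large $l$. One integration by parts gives
\[
\int_\Omega\chi(t)\exp\big(2\pi iR_l\,\lambda(a_{e_l}(t))\big)\,dt=O(R_l^{-1}).\qedhere
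\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pg}]
Let $\omega\in H^0(X,K_X)$ be nonzero. Let $f$ be a linear form defining $Y_t$. A nonzero tangent vector to $U$ at $t$ is given by a linear form $v$ which is not a multiple of $f$. The function $v/f$ is not constant on $X$, so $v$ does not vanish identically on $Y_t$. Hence
\[
\omega_v=\Res_{Y_t}(v\omega/f)
\]
is a nonzero holomorphic $(2n-2)$-form on $Y_t$. Being a residue, its class lies in the vanishing cohomology. As $n\ge2$, this proves \eqref{hyp}.

The mixed Hodge structures $E_t$ and $H^{2n-1}(X,Y_t)$ are dual up to a Tate twist \cite{Zhang}. The relative class of $\omega$ is the unique lift of $[\omega]$ to $F^{2n-1}H^{2n-1}(X,Y_t)$, so it is determined by $F_tE$. Suppose the differential of the mixed period map kills $v$. Then for every flat family of relative cycles $\Gamma_t$,
\[
0=\partial_v\int_{\Gamma_t}\omega=\pm\int_{\partial\Gamma_t}\omega_v.
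\]
The cycles $\partial\Gamma_t$ span the vanishing homology, which pairs perfectly over $\Q$ with the vanishing cohomology. So $[\omega_v]=0$, a contradiction. Thus the mixed period map is an immersion, and $m=N$ by Proposition \ref{prop:moduli}. Now apply parts (2) and (3) of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:high}]
By Green \cite{Green}, a smooth hypersurface section $Y$ of sufficiently high degree $d$ satisfies the infinitesimal Torelli theorem: the differential of its period map is injective on $H^1(Y,T_Y)$. The cohomology restricted from $X$ is constant over $U$. So the kernel of the differential of the pure period map is the kernel of the Kodaira-Spencer map, which has dimension at most $h^0(Y,T_X|_Y)$. For large $d$ we have $H^1(X,T_X(-d))=0$, and this number is at most $h^0(X,T_X)$. Therefore
\[
m\ge h^0(X,\mathcal O_X(d))-1-h^0(X,T_X).
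\]
For large $d$ this exceeds $g$, which does not depend on $d$. Then \eqref{hyp} holds by Proposition \ref{prop:monodromy}, and Theorem \ref{thm:main}(2) applies.
\end{proof}

\begin{remark}\label{rem:finite}
Theorem \ref{thm:main} is false without \eqref{hyp}. If $X$ is a curve, a vanishing sphere is the difference of two points. So $A(T_v)$ lies in the surface $X-X\subseteq J(X)$ for every embedding, and it is not dense when $g\ge3$. If $X$ is a cubic threefold in $\PP^4$, the class of a vanishing sphere is the difference of two skew lines, and $A(T_v)$ lies in the theta divisor \cite{CG}. In both cases $T_v$ is a finite cover of $U$, so there are no spheres of large norm to rescale.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Andre} Y. Andr\'e, \textit{Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem{ACZ} Y. Andr\'e, P. Corvaja and U. Zannier, \textit{The Betti map associated to a section of an abelian scheme}, with an appendix by Z. Gao, Invent. Math. 222 (2020), 161--202.

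\bibitem{CDK} E. Cattani, P. Deligne and A. Kaplan, \textit{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995), 483--506.

\bibitem{Chiu} K. C. T. Chiu, \textit{Ax-Schanuel for variations of mixed Hodge structures}, Math. Ann. 391 (2025).

\bibitem{CHM} C. Ciliberto, J. Harris and R. Miranda, \textit{General components of the Noether-Lefschetz locus and their density in the space of all surfaces}, Math. Ann. 282 (1988), 667--680.

\bibitem{CG} C. H. Clemens and P. Griffiths, \textit{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972), 281--356.

\bibitem{DeligneHodge} P. Deligne, \textit{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{DeligneWeil} P. Deligne, \textit{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{Gao} Z. Gao, \textit{Generic rank of Betti map and unlikely intersections}, Compositio Math. 156 (2020), 2469--2509.

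\bibitem{GK} Z. Gao and B. Klingler, \textit{The Ax-Schanuel conjecture for variations of mixed Hodge structures}, Math. Ann. 388 (2024).

\bibitem{GZ} Z. Gao and S.-W. Zhang, \textit{Heights of Ceresa and Gross-Schoen cycles}, arXiv:2407.01304.

\bibitem{Green} M. Green, \textit{The period map for hypersurface sections of high degree of an arbitrary variety}, Compositio Math. 55 (1985), 135--156.

\bibitem{HZ} R. Hain and S. Zucker, \textit{Unipotent variations of mixed Hodge structure}, Invent. Math. 88 (1987), 83--124.

\bibitem{Schnell} C. Schnell, \textit{Primitive cohomology and the tube mapping}, Math. Z. 268 (2011), 1069--1089.

\bibitem{SZ} J. Steenbrink and S. Zucker, \textit{Variation of mixed Hodge structure I}, Invent. Math. 80 (1985), 489--542.

\bibitem{VdV} A. Van de Ven, \textit{On the embedding of abelian varieties in projective spaces}, Ann. Mat. Pura Appl. 103 (1975), 127--129.

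\bibitem{Voisin} C. Voisin, \textit{Hodge Theory and Complex Algebraic Geometry II}, Cambridge University Press, 2003.

\bibitem{Zhang} Y. Zhang, \textit{Topological Abel-Jacobi map and mixed Hodge structures}, arXiv preprint, 2021.

\bibitem{ZhangTube} Y. Zhang, \textit{Monodromy of primitive vanishing cycles for hypersurfaces in $\PP^4$}, preprint.

\bibitem{Zhao} X. Zhao, \textit{Topological Abel-Jacobi Mapping and Jacobi Inversion}, Ph.D. thesis, University of Michigan, 2015.

\end{thebibliography}

\end{document}
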